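\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator{\dtw}{\mathsf{dtw}}

\title{Cutting walks into pieces yields a large bramble\\ with congestion two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_c(k)$ be the least directed treewidth that guarantees a bramble of size $k$ and congestion at most $c$.
Campos, Lopes, Nogueira, and Sau [arXiv 2026] recently showed that $f_2(k)=\Ocal(k^{96}\log^{23}k)$.
We give a short proof of their theorem, with the smaller bound $\Ocal(k^{32}\log^{3}k)$.
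It rests on one estimate, applied twice: if the bramble does not exist, then randomly chosen pieces of walks from a family of congestion two rarely meet.
The estimate holds for arbitrary walks, which removes the untangling steps, the Partitioning Lemma, and the case analysis of the earlier proofs.
The Lov\'asz Local Lemma is not needed either, although substituting it for one union bound gives $f_2(k)=\Ocal(k^{20}\log^{3}k)$.
\end{abstract}

\noindent\textbf{Keywords:} directed treewidth, brambles, congestion, well-linked sets, clique minors.

\section{Introduction}\label{sec:intro}

\paragraph{Brambles in undirected graphs.}
A graph has large treewidth exactly when it has a bramble that no small vertex set hits~\cite{ST93}.
The easiest such brambles to work with have many elements and small \emph{congestion}, meaning that each vertex lies in few elements.
Reed and Wood~\cite{RW12} showed by a short argument that treewidth $\Ocal(k^4\sqrt{\log k})$ is enough for $k$ elements and congestion~$2$.
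Hatzel, Komosa, Pilipczuk, and Sorge~\cite{HKPS22} lowered the requirement to $k^2$ times a polylogarithmic factor.

\paragraph{Brambles in directed graphs.}
In a digraph, the elements of a bramble, called \emph{bags}, are strongly connected subgraphs, and every two of them share a vertex or are joined by arcs in both directions.
The \emph{size} of the bramble is the number of bags, and the bramble is \emph{strong} if every two bags share a vertex.
We write $\dtw$ for directed treewidth~\cite{JRST01}, and $f_c(k)$ for the least value of $\dtw$ from which on a bramble of size $k$ and congestion at most $c$ must exist.

Cylindrical grids show that there is no such function for $c=1$, while the Directed Grid Theorem of Kawarabayashi and Kreutzer~\cite{KK15} provides one for $c=2$.
The first polynomial bound, $f_8(k)=\Ocal(k^{48}\log^{13}k)$, is due to Masa\v{r}\'ik, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge~\cite{MPRS22}.
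Campos, Lopes, Nogueira, and Sau~\cite{CLNS26} reached the optimal congestion with $f_2(k)=\Ocal(k^{96}\log^{23}k)$, and obtained the exponents $72$ and $66$ for $c=4$ and $c=6$.
Since then, Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS26} have announced a polynomial Directed Grid Theorem.
This also bounds $f_2$ by a polynomial, but the degree is above $2\cdot10^7$, and the proof is much longer and builds on the approach of~\cite{CLNS26}.

\paragraph{Our contribution.}
We give a short proof of the main theorem of~\cite{CLNS26}, in the following stronger form.

\begin{theorem}\label{thm:short}
For some function $f\colon\N\to\N$ with $f(k)=\Ocal(k^{32}\log^3k)$, every digraph $D$ with $\dtw(D)\ge f(k)$ has a strong bramble of size $k$ and congestion at most $2$.
\end{theorem}

Apart from Tur\'an's bound on independent sets, the proof quotes two standard results, both also used in~\cite{MPRS22,CLNS26}.
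One gives a path through a large well-linked set, and the other is the Kostochka--Thomason theorem on clique minors.
As in~\cite{CLNS26}, the construction is algorithmic once the path and the set are given.
With the Lov\'asz Local Lemma, the bound improves to $\Ocal(k^{20}\log^3k)$ (Theorem~\ref{thm:lll}).
Both bounds are smaller than those quoted above for congestion $4$, $6$, and $8$.

\paragraph{Applications.}
The applications in~\cite[Section~6]{CLNS26} use the bramble theorem as a black box, so Theorem~\ref{thm:lll} can be substituted into them.
The directed treewidth that suffices to route $k$ terminal pairs with congestion $2$ in a $k$-strongly connected digraph drops from $\Ocal(k^{192}\log^{23}k)$ to $\Ocal(k^{40}\log^3k)$.
For a half-integral packing of $a$ subgraphs of directed treewidth at least $b$, the bound becomes $\Ocal((ab)^{20}\log^3(ab))$.

\paragraph{Further research.}
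Expanders exclude every exponent below $2$ for $f_2$~\cite{GM09}, so a wide gap remains.
Half of our exponent comes from the quadratic loss in Proposition~\ref{prop:path}, and most of the rest from the cubic loss in Lemma~\ref{lem:long}.

\paragraph{Organization.}
Section~\ref{sec:overview} compares the argument with its predecessors, and Section~\ref{sec:pre} states the results we quote.
Section~\ref{sec:pieces} proves the main estimate, Section~\ref{sec:trips} applies it twice, and Section~\ref{sec:main} assembles the bramble.

\section{Proof overview}\label{sec:overview}

\paragraph{The undirected proof in~\cite{RW12}.}
Reed and Wood take $k$ disjoint segments of a path and a large linkage between every two of them.
If two linkages have a dense intersection graph, then a clique minor in that graph gives the bramble.
Otherwise, a random choice of one path per linkage connects the segments by disjoint paths.
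In a digraph the first step fails, because a union of intersecting paths can be acyclic.

\paragraph{The directed proofs in~\cite{MPRS22,CLNS26}.}
Both papers respond by first building families of closed walks.
A linkage is threaded into long walks and then refined until it is either \emph{cyclic} or \emph{untangled}.
Dense pairs of such objects are turned into closed walks by the Bowtie Lemma, which relies on the Partitioning Lemma of~\cite{MMPRS}.
In~\cite[Lemma~4.13]{CLNS26}, a case analysis with several density thresholds then produces disjoint closed walks.
That lemma is applied to the segments and again to the linkages between them.
The outcome is a \emph{strong system}, in which all walks are closed and the undirected argument applies.

\paragraph{Pieces.}
We make the density argument work for walks that are not closed.
Cut two walks into $p$ consecutive pieces each.
Of the pairs of pieces that meet, all but $4p$ lie in a common strong component of the union of the two walks (Lemma~\ref{lem:loose}).
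So, except with probability $4/p$, two random pieces either are disjoint or behave like two intersecting closed walks.
A single use of the Kostochka--Thomason theorem then shows that, if there is no bramble, random pieces from \emph{any} family of walks of congestion $2$ rarely meet (Lemma~\ref{lem:sparse}).

\paragraph{Round trips.}
Going back and forth along two opposite linkages gives long walks of congestion $2$.
By the estimate, many of them have pairwise disjoint pieces, and these pieces are still long (Lemma~\ref{lem:long}).
Two families of disjoint walks together have congestion $2$ again, so we cut the pieces into smaller ones and apply the estimate once more.
This gives disjoint round trips between any prescribed pairs of terminal sets (Lemma~\ref{lem:trips}).
A round trip need not be closed, but it can be attached to a bag as an ear.
The cyclic and untangled cases never separate, since a short closed walk can be traversed repeatedly and treated as a long walk.

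\paragraph{Ideas taken from earlier work.}
The interplay of clique minors and random selection is from~\cite{RW12}, and Lemma~\ref{lem:sparse} extends its version for closed walks~\cite[Lemma~3.1]{MPRS22}.
The closed walk in Lemma~\ref{lem:loose} is the bowtie of~\cite{MMPRS} and~\cite[Lemma~3.7]{MPRS22}.
We locate it by counting along diagonals, a standard argument for forbidden patterns in $0$--$1$ matrices (see, e.g.,~\cite{FH92}).
Alternating between opposite linkages appears in~\cite{MMPRS,MPRS22,CLNS26}.
From~\cite{CLNS26} we also take the use of disjoint walks in place of paths, the passage from congestion $2$ to disjointness through an independent set, and the closing of a segment by a backward walk with terminals reserved in its middle.
To our knowledge, the estimate for random pieces and its use at two scales are new.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$.
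From now on $k\ge3$, since smaller brambles are obtained by discarding bags.

\subsection{Walks and congestion}

Walks and paths in digraphs are directed, and undirected graphs are simple.
A walk may repeat vertices and arcs, and in unions and inclusions it stands for the subgraph it traverses.
If $U$ ends where $W$ starts, then $UW$ is their concatenation.
Two subgraphs \emph{meet} if they share a vertex, and are \emph{disjoint} otherwise.
Families are indexed and may have repeated members.
A family has \emph{congestion at most $c$} if each vertex belongs to at most $c$ members, where several visits by the same walk count once.

\subsection{Brambles and well-linked sets}

Call a digraph \emph{$k$-bramble-free} if it has no family of $k$ strongly connected subgraphs that pairwise meet and have congestion at most $2$.
The members of such a family are distinct, as otherwise a vertex shared by a repeated member and a third member would be counted three times.
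Such a family is therefore a strong bramble of size $k$ and congestion $2$.

For disjoint vertex sets $A,B$ of equal size, a \emph{linkage} from $A$ to $B$ consists of $|A|$ pairwise disjoint paths, each starting in $A$ and ending in $B$.
A set $X$ is \emph{well-linked} if such a linkage exists for all disjoint $A,B\subseteq X$ of equal size.
Directed treewidth enters only through the next statement.

\begin{proposition}[Kawarabayashi and Kreutzer~\cite{KK15}; see also~\cite{CLMS22}]\label{prop:path}
There is a constant $c_0$ such that, for every integer $t\ge1$, every digraph $D$ with $\dtw(D)\ge c_0t^2$ has a path $P$ and a well-linked set $X\subseteq V(P)$ of size $t$.
\end{proposition}

\subsection{Clique minors and independent sets}

\begin{proposition}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{prop:minor}
There is a positive integer $d=d(k)=\Ocal(k\sqrt{\log k})$ such that every graph with $n\ge1$ vertices and at least $dn$ edges has a $K_{2k}$ minor.
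That is, it has $2k$ disjoint nonempty connected vertex sets, called branch sets, with an edge between every two of them.
\end{proposition}

The letter $d$ denotes this integer throughout.
We also use Tur\'an's bound (see~\cite{AS16}): a graph with $n$ vertices and average degree at most $\delta$ has an independent set of size at least $n/(\delta+1)$.

\section{Pieces}\label{sec:pieces}

This section proves the estimate on which the rest of the paper depends.

\begin{definition}[Pieces]
A walk $W$ is \emph{cut into $p$ pieces} if it is written as a concatenation $W^1\cdots W^p$ of walks.
The pieces may meet or even coincide, and they are distinguished by their indices.
Given two walks $U$ and $W$ cut into pieces, a pair of pieces $U^i,W^j$ that meet is \emph{tied} if some strong component of $U\cup W$ contains both of them, and is \emph{loose} otherwise.
\end{definition}

\begin{lemma}\label{lem:loose}
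If two walks $U$ and $W$ are cut into $p$ pieces each, then fewer than $4p$ of the pairs $U^i,W^j$ are loose.
\end{lemma}

\begin{proof}
Group the pairs $(i,j)$ such that $U^i$ meets $W^j$ by the value of $i+j$.
There are at most $2p-1$ groups, so it suffices to show that a pair is tied whenever its index $i$ is neither the smallest nor the largest in its group.

Let $(i,j)$ be such a pair.
Its group contains pairs $(i^-,j^+)$ and $(i^+,j^-)$ with $i^-<i<i^+$, and hence $j^-<j<j^+$.
Let $x$ be a common vertex of $U^{i^-}$ and $W^{j^+}$, and let $y$ be a common vertex of $U^{i^+}$ and $W^{j^-}$.
Follow $U$ from $x$ in $U^{i^-}$ to $y$ in $U^{i^+}$, and then follow $W$ from $y$ in $W^{j^-}$ to $x$ in $W^{j^+}$.
This is a closed walk in $U\cup W$ that traverses all of $U^i$ and all of $W^j$.
\end{proof}

Thus loose pairs are rare in every digraph.
Tied pairs are rare when there is no bramble.

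\begin{lemma}\label{lem:sparse}
Let $n,p\ge1$, and let $W_1,\dots,W_n$ be a family of walks of congestion at most $2$ in a $k$-bramble-free digraph, each cut into $p$ pieces.
Choose a piece $Q_i$ of each $W_i$ uniformly and independently.
Then the expected number of pairs $i<j$ such that $Q_i$ meets $Q_j$ is less than
\[
  dn+\frac{2n^2}{p}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:loose}, the expected number of loose pairs $Q_i,Q_j$ is at most $\binom n2\cdot 4/p\le 2n^2/p$.
Let $G$ be the graph on $[n]$ in which $ij$ is an edge when the pair $Q_i,Q_j$ is tied.
We show that $G$ has fewer than $dn$ edges for every choice of the pieces.

Suppose not.
Take a $K_{2k}$ minor of $G$ by Proposition~\ref{prop:minor}, and merge its branch sets in pairs.
This gives disjoint connected sets $S_1,\dots,S_k\subseteq[n]$, each of size at least $2$, with an edge between every two of them.
For $ij\in E(G)$, let $C_{ij}$ be the strong component of $W_i\cup W_j$ that contains $Q_i$ and $Q_j$.
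For $s\in[k]$, put
\[
  H_s=\bigcup_{ij\in E(G[S_s])}C_{ij}.
\]
The components assigned to two edges with a common end $i$ both contain $Q_i$.
Since $G[S_s]$ is connected, $H_s$ is strongly connected.
Since $G[S_s]$ has no isolated vertex,
\[
  \bigcup_{i\in S_s}Q_i\ \subseteq\ H_s\ \subseteq\ \bigcup_{i\in S_s}W_i .
\]
Tied pieces meet, so by the first inclusion an edge between $S_s$ and $S_t$ makes $H_s$ meet $H_t$.
The sets $S_s$ are disjoint, so by the second inclusion $H_1,\dots,H_k$ have congestion at most $2$.
This is impossible in a $k$-bramble-free digraph.
\end{proof}

\section{Round trips}\label{sec:trips}

We now apply Lemma~\ref{lem:sparse} twice to obtain the walks that will connect the bags.

\begin{definition}[Round trips]
For vertex sets $A$ and $B$, an \emph{$(A,B)$-trip} is a walk that starts in $A$, visits $B$, and ends in $A$.
Its two ends may differ.
\end{definition}

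The first application deals with a single pair $(A,B)$.

\begin{lemma}\label{lem:long}
Given an integer $b\ge1$, let $q=db$ and $m=98q^3$.
Let $A$ and $B$ be disjoint $m$-element subsets of a well-linked set in a $k$-bramble-free digraph.
Then there are $q$ pairwise disjoint walks, each of which is a concatenation of $b$ $(A,B)$-trips.
\end{lemma}

\begin{proof}
Fix a linkage from $A$ to $B$ and a linkage from $B$ to $A$.
For $a\in A$, let $R_a$ be the $(A,B)$-trip that follows the path of the first linkage starting at $a$ and continues with the path of the second linkage starting where that one ends.
Let $\pi(a)$ be the last vertex of $R_a$, so that $\pi$ is a permutation of $A$.
Each path of the two linkages is used once, and hence the family $(R_a)_{a\in A}$ has congestion at most $2$.

Put $n=7dq$ and $u=7qb$, so that $m=2un$.
For $a\in A$, define
\[
  I_a=\{a,\pi(a),\dots,\pi^{u-1}(a)\}
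  \qquad\text{and}\qquad
  W_a=R_aR_{\pi(a)}\cdots R_{\pi^{u-1}(a)} .
\]
Trips are repeated in $W_a$ if the orbit of $a$ is short.
The set $I_a$ intersects $I_{a'}$ only if $a'=\pi^t(a)$ for some integer $t$ with $|t|<u$, which holds for fewer than $2u$ vertices $a'$.
We can therefore greedily choose $n$ vertices $a\in A$ whose sets $I_a$ are pairwise disjoint.
The corresponding $n$ walks $W_a$ have congestion at most $2$.

Cut each of these walks into $7q$ pieces, each consisting of $b$ consecutive trips.
By Lemma~\ref{lem:sparse}, we can select one piece from each walk so that fewer than $dn+2n^2/(7q)=3dn$ pairs of selected pieces meet.
The intersection graph of the selected pieces has average degree less than $6d$.
By Tur\'an's bound, at least $n/(6d+1)\ge q$ of them are pairwise disjoint.
\end{proof}

The second application deals with many pairs at once.
Sets belonging to different pairs may overlap or coincide.

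\begin{lemma}\label{lem:trips}
Given an integer $r\ge2$, let $b=5r^2$, $q=db$, and $m=98q^3$.
For each $i\in[r]$, let $A_i$ and $B_i$ be disjoint $m$-element subsets of a well-linked set in a $k$-bramble-free digraph $D$.
Then $D$ has pairwise disjoint walks $Z_1,\dots,Z_r$ such that each $Z_i$ is an $(A_i,B_i)$-trip.
\end{lemma}

\begin{proof}
Let $\Wcal_i$ be the family of $q$ disjoint walks that Lemma~\ref{lem:long} gives for $(A_i,B_i)$, with each walk cut into its $b$ trips.
Independently for each $i$, let $Z_i$ be a uniformly random piece of a uniformly random walk of $\Wcal_i$.

Fix $i\ne j$.
The $2q$ walks of $\Wcal_i$ and $\Wcal_j$ together have congestion at most $2$.
If a random piece is chosen from each of them, then the expected number of meeting pairs with one piece from each family is exactly $q^2\Pr[Z_i\text{ meets }Z_j]$.
Lemma~\ref{lem:sparse}, with $n=2q$ and $p=b$, therefore gives
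\begin{equation}\label{eq:prob}
  \Pr[Z_i\text{ meets }Z_j]<\frac{2dq+8q^2/b}{q^2}=\frac{10}{b}.
\end{equation}
Since $\binom r2\cdot 10/b<1$, with positive probability no two of $Z_1,\dots,Z_r$ meet.
\end{proof}

\section{Congestion two and refinements}\label{sec:main}

\subsection{Finding the bramble}

The following is Theorem~\ref{thm:short} with explicit parameters.

\begin{theorem}\label{thm:main}
Given $k\ge3$, let $r=\binom{k+1}{2}$, $m=98(5dr^2)^3$, and $f(k)=\lceil c_0(3km)^2\rceil=\Ocal(k^{32}\log^3k)$.
Every digraph $D$ with $\dtw(D)\ge f(k)$ has a strong bramble of size $k$ and congestion $2$.
\end{theorem}

\begin{proof}
Suppose that $D$ is $k$-bramble-free.
Proposition~\ref{prop:path} gives a path $P$ and a well-linked set $X\subseteq V(P)$ of size $3km$.
Split $X$, in its order along $P$, into consecutive blocks
\[
  X_1^-,\,X_1,\,X_1^+,\ \dots,\ X_k^-,\,X_k,\,X_k^+
\]
of size $m$.
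Let $P_i$ be the shortest subpath of $P$ containing $X_i^-\cup X_i\cup X_i^+$.
The paths $P_1,\dots,P_k$ are pairwise disjoint.
Since $r=k+\binom k2$, Lemma~\ref{lem:trips} gives an $(X_i^+,X_i^-)$-trip $Z_i$ for each $i\in[k]$ and an $(X_i,X_j)$-trip $Z_{ij}$ for all $1\le i<j\le k$, with all these trips pairwise disjoint.

Follow $Z_i$ from its first vertex, which is in $X_i^+$, until it reaches $X_i^-$, and then follow $P_i$ forward to that first vertex.
The result is a closed walk $C_i\subseteq P_i\cup Z_i$ that contains all of $X_i$.
Define
\[
  H_i=C_i\cup\bigcup_{j>i}Z_{ij}.
\]
Each $Z_{ij}$ starts and ends on $C_i$, so $H_i$ is strongly connected.
For $i<j$, the trip $Z_{ij}$ visits $X_j\subseteq V(C_j)$, so $H_i$ meets $H_j$.
Finally, every vertex lies on at most one path $P_i$ and on at most one trip, and each of these paths and trips is used for only one of $H_1,\dots,H_k$.
Hence the congestion is at most $2$, a contradiction.
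\end{proof}

\subsection{A smaller exponent}

The symmetric Lov\'asz Local Lemma~\cite{EL75} (see also~\cite{AS16}) concerns finitely many events, each having probability at most $\rho$ and each mutually independent of all but at most $\Delta$ of the others.
It states that, if $\mathrm{e}\rho(\Delta+1)\le1$, then with positive probability none of them occurs.

\begin{theorem}\label{thm:lll}
Theorem~\ref{thm:short} holds with $f(k)=\Ocal(k^{20}\log^3k)$.
\end{theorem}

\begin{proof}
Run the proof of Lemma~\ref{lem:trips} with $b=60r$.
By~\eqref{eq:prob}, the event that $Z_i$ meets $Z_j$ has probability less than $1/(6r)$.
It is mutually independent of the events that involve neither $i$ nor $j$, so we may take $\Delta=2r-4$.
As $\mathrm{e}(2r-3)/(6r)<1$, the Local Lemma gives pairwise disjoint trips.
The proof of Theorem~\ref{thm:main} now works with $m=98(60dr)^3=\Ocal(k^9\log^{3/2}k)$, for which $c_0(3km)^2=\Ocal(k^{20}\log^3k)$.
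\end{proof}

\subsection{Running time}

Given $P$ and $X$, the bramble of Theorem~\ref{thm:main} can be found in deterministic polynomial time plus at most one call to a routine that finds the minor in Proposition~\ref{prop:minor}.
The algorithm of~\cite{CLNS26} needs the same routine and takes it from~\cite{DHJRW13}, at the cost of a constant factor in $d$.

To see this, note that all parameters in Section~\ref{sec:trips} are at most $|X|$, so all walks have polynomial length.
Linkages are found by maximum flow, and tied pairs are recognized by computing strong components.
For each of the $r+\binom r2$ families to which Lemma~\ref{lem:sparse} is applied, compute the expected number of tied pairs by summing over pairs of walks.

If this number is at least $dn$ for some family of $n$ walks, fix the pieces one at a time without decreasing its conditional expectation.
The graph $G$ in the proof of Lemma~\ref{lem:sparse} then has at least $dn$ edges, and a clique minor in $G$ yields the bramble.
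Whenever the number is less than $dn$, the conclusion of Lemma~\ref{lem:sparse} holds for that family, and this is all that Section~\ref{sec:trips} uses.
The random choices in Lemmas~\ref{lem:long} and~\ref{lem:trips} are then made by conditional expectations on the number of meeting pairs, and Tur\'an's bound is attained by the minimum-degree greedy algorithm.
If no clique minor is ever requested, the proof of Theorem~\ref{thm:main} outputs the bags.

\end{document}
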